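\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{mdframed,hyperref}

\newmdtheoremenv{fthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\w}{\mathfrak w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
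\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\title{Rigid weighted braid words and categorical weave calculus in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casals and Christ constructed categorical Lusztig cycles for Demazure weaves of type $A$. We extend their construction and its calculus to all symmetric Kac--Moody types over any field, and by folding to the non-simply-laced types. We also settle their conjecture that every weighted braid word has a unique rigid filtered object. Uniqueness always holds. Existence holds for all weights on a word exactly when the quiver of the word has finite cluster type, so it fails already in type $A_2$. Finally, we correct the propagation rule for the dual Lusztig cycles and prove that these cycles are dual to the Lusztig cycles under the intersection pairing.
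\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article determines how far categorical weave calculus extends beyond type $A$, and beyond the weights that occur on Lusztig cycles. Our starting point is that the objects filtered by a positive braid word form an interval between two $t$-structures. This description replaces the geometric model of matching paths, which is specific to type $A$.

\subsection{Scientific context}

Weaves originate in \cite{CZ}. Their Lusztig cycles are the main tool in the construction of cluster structures on braid varieties in \cite{CGGLSS}. In type $A$, Casals and Christ \cite{CC} lift these cycles to global sections of a perverse schober, whose values are rigid filtered modules over the derived preprojective algebra. They leave three conjectures:
\begin{itemize}
\item[(i)] the theory extends to all finite Dynkin types in characteristic zero \cite[Remark 3.7]{CC};
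\item[(ii)] every weighted braid word has a unique rigid filtered object \cite[Conjecture 5.38]{CC};
\item[(iii)] their dual Lusztig cycles $\rho_j$ satisfy $\langle\gamma_i,\rho_j\rangle=\delta_{ij}$ \cite[Section 9.3]{CC}.
\end{itemize}

For reduced words, the filtered objects form the module categories of \cite{BIRS,GLS11}. Their relation to Lusztig data is studied in \cite{BKT}, and a failure of existence in (ii) can be read off from Leclerc's example in type $A_5$, see \cite{GLS05}. The use of $t$-structures to study positive braids in this setting goes back to \cite{BT}. Our finiteness criterion has a counterpart for Jacobian algebras in \cite{HY}. On the combinatorial side, \cite{Bi} computes Lusztig parameters of cluster variables from inductive weaves by a triangular recursion, and the notes \cite{Cas} develop dual Lusztig cycles and their intersections. We do not compare our formulas with these two accounts. Our statement on (iii) concerns the cycles defined by the silting collection of \cite{CC}.

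\subsection{The main results}

Fix a field $\kk$ and a finite graph $\Gamma$ without loops, possibly with multiple edges. Let $\D$ be the $2$-Calabi--Yau category generated by the simple modules $S_c$ of the derived preprojective algebra of $\Gamma$, and let $T_c$ be the spherical twist along $S_c$. The \emph{layers} of a word $\beta=s_{c_1}\cdots s_{c_r}$ are
\[
B_j=T_{c_r}^{-1}\cdots T_{c_{j+1}}^{-1}(S_{c_j}),\qquad j\in[1,r].
\]
For a weight $\ba\in\Z_{\geq0}^r$, a $(\beta,\ba)$-\emph{filtration} of $X$ is a sequence $0=X_{\le0}\to\dots\to X_{\le r}=X$ whose $j$th cofiber is $B_j^{a_j}$. We call $\ba$ \emph{rigid} if some such $X$ has $\Ext^1(X,X)=0$.

\medskip
\textbf{(A)} The first result extends Theorems 1 and 2 of \cite{CC}. At a trivalent vertex $p$ of a weave, $Z_p$ denotes the layer of the southern edge.

\begin{fthm}[Categorical Lusztig cycles in all types]\label{thm:A}
For every $\Gamma$ and $\kk$:
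\begin{enumerate}
\item[(1)] Every weighted braid word $(\beta,\ba)$ has at most one rigid filtered object $L_{\beta,\ba}$, up to equivalence.
\item[(2)] If $\ba$ is rigid and $(\beta',\ba')$ is obtained from $(\beta,\ba)$ by the tropical Lusztig rule at a vertex $p$, then $\ba'$ is rigid and
\[
L_{\beta',\ba'}\simeq\begin{cases}\cof\big(\tau_{\geq0}\Mor(Z_p,L_{\beta,\ba})\otimes Z_p\to L_{\beta,\ba}\big)&\text{if $p$ is trivalent,}\\ L_{\beta,\ba}&\text{otherwise.}\end{cases}
\]
\item[(3)] Each Lusztig cycle $\gamma_i$ of a Demazure weave lifts to a global section $\bL_i$ of the weave schober, whose values are the objects $L_{\beta,\ba}$ of the slices of $\gamma_i$.
\item[(4)] The $\bL_i$ form a simple-minded collection. A weave equivalence or mutation induces an equivalence of global sections. The former preserves the collection, and the latter mutates it.
\end{enumerate}
\end{fthm}

In \cite{CC}, uniqueness is proved in type $A$ under the assumption that a rigid filtered object is represented by matching paths. The non-simply-laced types are treated in Corollary~\ref{cor:fold}.

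\medskip
\textbf{(B)} We next decide existence. Write $j^-$ and $j^+$ for the previous and the next position of $\beta$ with the same letter as $j$, and $n_{cd}$ for the number of edges between $c$ and $d$. The quiver $Q_\beta$ has a vertex for each $j$ such that $j^-$ exists. It has an arrow $j\to j^+$ whenever $j^+$ exists, and $n_{c_jc_l}$ arrows $j\to l$ whenever $l^-<j^-<l<j$. This is the mutable part of the quiver of \cite{BFZ}. Let $\C_\beta\subset\D$ consist of the objects that have a $(\beta,\ba)$-filtration for some $\ba$.

\begin{fthm}[Existence of rigid filtered objects]\label{thm:B}
Let $\kk$ be algebraically closed. For any word $\beta$, the following are equivalent:
\begin{enumerate}
\item[(a)] Every weight on $\beta$ is rigid.
\item[(b)] $\C_\beta$ has finitely many indecomposable objects, up to equivalence.
\item[(c)] $Q_\beta$ is mutation equivalent to a disjoint union of Dynkin quivers.
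\end{enumerate}
\end{fthm}

For $\beta=s_1^2s_2^2s_1^2s_2^2$ in type $A_2$, the quiver $Q_\beta$ is an affine $D_5$ tree, so conjecture (ii) is false. Example~\ref{ex:A3} gives an explicit non-rigid weight, independently of Theorem~\ref{thm:B}.

\medskip
\textbf{(C)} The last result concerns the silting collection $\{\bP_j\}$ Koszul dual to $\{\bL_i\}$.

\begin{fthm}[Dual Lusztig cycles]\label{thm:C}
For every $\Gamma$, $\kk$ and Demazure weave, the Ringel-type dual of $\bP_j$ has rigid values. Their weights form a weave cycle $\rho_j$ with the following properties.
\begin{enumerate}
\item[(1)] It starts with weight $1$ on the north-eastern edge of the vertex $j$ and obeys the tropical rules at non-trivalent vertices. At a trivalent vertex $p>j$,
\[
\rho_j(\mathsf{nw})=\rho_j(\mathsf s),\qquad \rho_j(\mathsf{ne})=\max\big(\rho_j(\mathsf s),\,y\big),\qquad y=\dim\Ext^1(Z_p,X_{>b}).
\]
Here $X$ is the value just below $p$, the southern edge has position $b$, and $X_{>b}=\cof(X_{\le b}\to X)$.
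\item[(2)] $\langle\gamma_i,\rho_j\rangle=\delta_{ij}$ for all trivalent vertices $i,j$.
\item[(3)] For $p>j$, we have $\rho_j(\mathsf{ne})-\rho_j(\mathsf s)=-\sum_v\sharp_v(\gamma_p,\rho_j)$, summed over the vertices $v$ strictly below $p$. In particular, $\rho_j$ can be computed from the weave alone.
\end{enumerate}
\end{fthm}

Theorem 3.(2) of \cite{CC} has $\rho_j(\mathsf s)+y$ in place of the maximum. The two rules differ when both terms are positive. Example~\ref{ex:max} shows that this occurs, and that the sum then violates (iii).

\subsection{A comment on scope}

When $Q_\beta$ has infinite type, we do not classify the individual rigid weights. In particular, we do not show that every rigid object of $\C_\beta$ is reachable by mutation. Theorem~\ref{thm:B} is proved in the symmetric case only.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects conventions and two lemmas. Parts (1) and (2) of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:filt} and~\ref{sec:prop}. Section~\ref{sec:cycles} proves its remaining parts and Theorem~\ref{thm:C}. Section~\ref{sec:exist} proves Theorem~\ref{thm:B}.

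\medskip\noindent\textbf{Notation.} We work with $\kk$-linear stable $\infty$-categories. Gradings are homological, so $\Ext^n(X,Y)=H_{-n}\Mor(X,Y)$, and connective means concentrated in degrees $\geq0$. We write $X\in\mathcal A*\mathcal B$ if there is a cofiber sequence $A\to X\to B$ with $A\in\mathcal A$ and $B\in\mathcal B$.

\section{Preliminary ingredients}\label{sec:prelim}

\subsection{The category $\D$}

Let $\Pi$ be the derived preprojective algebra of an orientation of $\Gamma$, and let $\D\subset\D^{\mathrm{perf}}(\Pi)$ be the thick subcategory generated by the $S_c$. It has a bounded $t$-structure whose heart has finite length and simple objects $S_c$. By \cite{Kel}, for $c\ne d$ and $X,Y\in\D$,
\[
\Mor(S_c,S_c)\simeq\kk\oplus\kk[-2],\qquad \Mor(S_c,S_d)\simeq\kk^{n_{cd}}[-1],\qquad \Mor(X,Y)^*\simeq\Mor(Y,X)[2].
\]
The Euler form $(\,,)$ on $K_0(\D)$ is therefore symmetric. A spherical object $S$ gives inverse autoequivalences of $\D$ and of $\D^{\mathrm{perf}}(\Pi)$,
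\[
T_SX=\cof(\Mor(S,X)\otimes S\to X),\qquad T_S^{-1}X=\fib(X\to\Mor(X,S)^*\otimes S).
\]
They act on $K_0(\D)$ by the reflection in $[S]$. We have $T_S^{-1}S\simeq S[1]$, and $\Phi T_S\Phi^{-1}\simeq T_{\Phi S}$ for every autoequivalence $\Phi$. If $n_{cd}=0$, then $T_c$ and $T_d$ commute. If $n_{cd}=1$, they satisfy the braid relation and $T_cT_dS_c\simeq S_d$, see \cite{ST}.

We use the two semi-twists denoted $T^{+,\geq0}_S$ and $T_S^{-,>0}$ in \cite{CC}:
\[
T_S^\downarrow X=\cof(\tau_{\geq0}\Mor(S,X)\otimes S\to X),\qquad T_S^\uparrow X=\fib\big(X\to\tau_{>0}(\Mor(X,S)^*)\otimes S\big).
\]
The second involves the projection of a complex of vector spaces onto its part of positive degree, which is unique up to homotopy.

\subsection{Weaves and their cycles}

A Demazure weave $\w$ is a sequence of words, its slices, read from top to bottom. Each step is one of the following moves, listed with its tropical Lusztig rule:
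\[
\begin{array}{lll}
s_cs_c\to s_c, & & (a_1,a_2)\mapsto\min(a_1,a_2),\\
s_cs_d\to s_ds_c, & n_{cd}=0, & (a_1,a_2)\mapsto(a_2,a_1),\\
s_cs_ds_c\to s_ds_cs_d, & n_{cd}=1, & (a_1,a_2,a_3)\mapsto(a_2+a_3-\mu,\ \mu,\ a_1+a_2-\mu),
\end{array}
\]
where $\mu=\min(a_1,a_3)$. These are the trivalent, tetravalent and hexavalent vertices. The trivalent ones are numbered $1,\dots,m$ from the bottom.

A weave cycle assigns non-negative weights to the edges. The Lusztig cycle $\gamma_i$ vanishes above the vertex $i$, has weight $1$ on its southern edge, and follows the rules downwards. For two cycles with weights $a$ and $a'$, put
\[
D(e,f,g)=\det\begin{pmatrix}1&1&1\\a_e&a_f&a_g\\a'_e&a'_f&a'_g\end{pmatrix}.
\]
The pairing of \cite[Section 4.5]{CGGLSS} is $\langle\,,\rangle=\sum_v\sharp_v$. Here $\sharp_v=D(\mathsf{nw},\mathsf s,\mathsf{ne})$ at a trivalent vertex and $\sharp_v=0$ at a tetravalent one. At a hexavalent vertex, $\sharp_v=\frac12(D(\text{upper edges})-D(\text{lower edges}))$, both triples read from left to right.

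\subsection{Two lemmas on self-extensions}

The first lemma is a form of Mukai's lemma \cite{Muk}.

\begin{lemma}\label{lem:mukai}
Let $X'\to X\to X''$ be a cofiber sequence in $\D$ with class $\xi\in\Ext^1(X'',X')$, and assume $\Ext^{\le0}(X',X'')=0$. Let
\[
d_\xi\colon\End(X')\oplus\End(X'')\to\Ext^1(X'',X'),\qquad(f,g)\mapsto f\xi-\xi g.
\]
Then $X$ is rigid if and only if $X'$ and $X''$ are rigid and $d_\xi$ is surjective.
\end{lemma}

\begin{proof}
The complex $\Mor(X,X)$ has a filtration with pieces $\Mor(X'',X')$, $\Mor(X',X')\oplus\Mor(X'',X'')$ and $\Mor(X',X'')$. We have $\Ext^0(X',X'')=0$, and dually $\Ext^2(X'',X')=0$. So only two differentials of the spectral sequence affect $\Ext^1$. One is $d_\xi$. The other maps $\Ext^1(X',X'')$ to $\Ext^2(X',X')\oplus\Ext^2(X'',X'')$ and is dual to $d_\xi$ up to signs. Hence
\[
\dim\Ext^1(X,X)=\dim\Ext^1(X',X')+\dim\Ext^1(X'',X'')+2\dim\operatorname{coker}d_\xi.\qedhere
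\]
\end{proof}

The second is contained in \cite[Lemma 5.6]{CC}. We include a short proof.

\begin{lemma}\label{lem:semi}
If $S\in\D$ is spherical, then $T_S^\downarrow$ and $T_S^\uparrow$ preserve rigid objects.
\end{lemma}

\begin{proof}
Consider a cofiber sequence $V\otimes S\to X\to X'$ with $V\in\D^{\mathrm{perf}}(\kk)$, and set $W=\cof(V\to\Mor(S,X))$. Apply $\Mor(-,S)$ and divide $\Mor(S,S)$ by the identity. By Calabi--Yau duality this gives
\begin{equation}\label{eq:W}
\fib(V^*\to\Mor(X',S)[1])\simeq\fib(\Mor(X,S)\to V^*[-2])\simeq W^*[-2].
\end{equation}
Let $E$ be the endomorphism complex of the datum $(V,\,V\otimes S\to X)$. It is also that of the equivalent datum $(V,\,X'\to V\otimes S[1])$. With \eqref{eq:W}, the two descriptions give fiber sequences
\[
V^*\otimes W[-1]\to E\to\Mor(X,X),\qquad W^*\otimes V[-2]\to E\to\Mor(X',X').
\]
If $X'=T_S^\downarrow X$, then $V$ is connective and $W$ lies in degrees $\le-1$. Hence $H_{-1}E$ injects into $\Ext^1(X,X)$ and surjects onto $\Ext^1(X',X')$.

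If $X=T_S^\uparrow X'$, then $V$ is connective, and \eqref{eq:W} gives $W^*[-2]\simeq\tau_{\geq0}\Mor(X',S)$. So $W$ lies in degrees $\le-2$, and both maps out of $H_{-1}E$ are isomorphisms.
\end{proof}

\section{Filtered objects and intervals of $t$-structures}\label{sec:filt}

This section shows that $(\beta,\ba)$-filtrations are canonical and deduces uniqueness. Put
\[
\Theta_j=T_{c_r}^{-1}\cdots T_{c_j}^{-1},\qquad\Theta_{r+1}=\mathrm{id},\qquad\U_j=\Theta_{j+1}\D_{\geq0}.
\]
Each $\U_j$ is the aisle of a $t$-structure, with right orthogonal $\U_j^\perp=\Theta_{j+1}\D_{<0}$.

\begin{proposition}\label{prop:interval}
We have $\U_0\subset\dots\subset\U_r$ and $\C_\beta=\D_{\geq0}\cap\Theta_1\D_{<0}$. For $X\in\C_\beta$, every $(\beta,\ba)$-filtration is the one given by truncation to the aisles $\U_j$. Moreover,
\begin{equation}\label{eq:orth}
\Ext^{\le0}(B_j,B_l)=0\quad\text{and}\quad\Ext^{\geq2}(B_l,B_j)=0\qquad\text{for }j<l.
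\end{equation}
\end{proposition}

\begin{proof}
We have $T_c^{-1}S_c=S_c[1]$, and $T_c^{-1}S_d$ lies in the heart for $d\neq c$. Thus $T_c^{-1}\D_{\geq0}\subset\D_{\geq0}$ and $S_c\in T_c^{-1}\D_{<0}$.

Given $X\in\D_{\geq0}$, let $X'=\fib(X\to\Hom(X,S_c)^*\otimes S_c)$. The long exact sequence and $\Ext^1(S_c,S_c)=0$ give $\Ext^{<0}(X',S_d)=0$ for all $d$, and $\Hom(X',S_c)=0$. Hence $\Ext^{<0}(X',T_c^{-1}S_d)=0$ for all $d$, which says that $T_cX'\in\D_{\geq0}$. So $\D_{\geq0}=T_c^{-1}\D_{\geq0}*\add S_c$. Taking $c=c_j$ and applying $\Theta_{j+1}$, we get
\[
\U_j=\U_{j-1}*\add B_j,\qquad\U_j\cap\U_{j-1}^\perp=\add B_j.
\]
This gives \eqref{eq:orth}, the second half by duality. It also shows that the truncations of any $X\in\U_r\cap\U_0^\perp$ form a $(\beta,\ba)$-filtration for some $\ba$. Conversely, in any such filtration $X_{\le j}\in\U_j$ and $\cof(X_{\le j}\to X)\in\U_j^\perp$, so $X_{\le j}$ is the truncation.
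\end{proof}

Thus $\C_\beta$ is closed under extensions and summands. Each $X\in\C_\beta$ has a weight $\wt X$, which is additive on direct sums, and functorial subquotients such as $X_{<j}$ and $X_{\geq j}$. By \eqref{eq:orth} and Lemma~\ref{lem:mukai}, these subquotients are rigid if $X$ is.

\begin{proof}[Proof of Theorem~\ref{thm:A}.(1)]
By Proposition~\ref{prop:interval} it suffices to show that a rigid $X\in\C_\beta$ is determined by its weight. We induct on $r$. The object $X$ is an extension of $X''=X_{\geq2}$ by $X'=B_1^{a_1}$, and the rigid object $X''$ is determined by induction. By Lemma~\ref{lem:mukai}, the class $\xi$ has $d_\xi$ surjective. So over $\overline\kk$ its orbit under $\Aut(X')\times\Aut(X'')$ is open in $\Ext^1(X'',X')$. Two open orbits coincide, so any two such classes are conjugate over $\overline\kk$.

To descend to $\kk$, view $\xi$ as a radical map between the two standard projective modules of the triangular algebra with entries $\End(X')$, $\Ext^1(X'',X')$ and $\End(X'')$. Two classes are conjugate exactly when the cokernels are isomorphic. The Noether--Deuring theorem then gives conjugacy over $\kk$.
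\end{proof}

\begin{example}\label{ex:A3}
In type $A_3$, the weight $(1,0,0,0,0,0,0,1)$ on $s_2s_1s_3s_2s_2s_1s_3s_2$ is not rigid. Put $\Phi=T_1^{-1}T_3^{-1}$ and $Y=\Phi^{-1}S_2$, the spherical module with socle $S_2$ and top $S_1\oplus S_3$. The braid relations give $T_2^{-1}\Phi S_2\simeq Y$. So $B_8=S_2$ and $B_1=T_2^{-1}\Phi T_2^{-1}Y$, and
\[
\Ext^1(B_8,B_1)\simeq\Ext^2(Y,T_2^{-1}Y).
\]
Since $\Mor(Y,S_2)\simeq\kk[-1]\oplus\kk[-2]$, there is a cofiber sequence $S_2\oplus S_2[1]\to T_2^{-1}Y\to Y$. It shows that this group has dimension $2$. The image of $d_\xi$ is the span of $\xi$, so Lemma~\ref{lem:mukai} rules out a rigid extension.
\end{example}

\section{Propagation through the vertices of a weave}\label{sec:prop}

We now propagate filtered objects through each kind of vertex. Propositions~\ref{prop:braid} and~\ref{prop:down} prove Theorem~\ref{thm:A}.(2).

\begin{proposition}\label{prop:braid}
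If $\beta\to\beta'$ is a braid move, then $\C_\beta=\C_{\beta'}$. The two weights of a rigid object are related by the tropical rule.
\end{proposition}

\begin{proof}
By the braid relations, the aisles and layers outside the affected positions are unchanged. So the categories agree, and we only need to compare the weights of the subquotient $Y$ at those positions. After an autoequivalence, no letters lie to their right.

A commutation exchanges two orthogonal layers. For $s_cs_ds_c\to s_ds_cs_d$, the layers are $(S_d,E,S_c)$ and $(S_c,E',S_d)$, where $S_c\to E\to S_d$ and $S_d\to E'\to S_c$ are the non-split extensions. From $E\simeq T_c^{-1}S_d\simeq T_dS_c$ we get $\Mor(S_c,E)\simeq\Mor(E,S_d)\simeq\kk$. Hence $Y$ is described by a single matrix in $\Ext^1(S_c^{a_3},S_d^{a_1})$. If its rank is $\mu$, then
\[
Y\simeq E^{a_2}\oplus(E')^{\mu}\oplus S_d^{a_1-\mu}\oplus S_c^{a_3-\mu}.
\]
On $s_ds_cs_d$ this object has weight $(a_2+a_3-\mu,\mu,a_1+a_2-\mu)$. If $Y$ is rigid, then $S_c$ and $S_d$ do not both occur, so $\mu=\min(a_1,a_3)$.
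\end{proof}

Now let $\beta'$ arise from $\beta$ by contracting two equal letters in positions $b,b+1$, and put $S=B_{b+1}$. Then $B_b=S[1]$, and the layers of $\beta'$ are
\begin{equation}\label{eq:layers}
T_SB_1,\ \dots,\ T_SB_{b-1},\ S,\ B_{b+2},\ \dots,\ B_r.
\end{equation}

\begin{proposition}\label{prop:down}
If $X\in\C_\beta$ is rigid of weight $\ba$, then $T_S^\downarrow X\in\C_{\beta'}$ is rigid. Its weight is obtained by replacing $(a_b,a_{b+1})$ with their minimum.
\end{proposition}

\begin{proof}
Rigidity is Lemma~\ref{lem:semi}. Applying \eqref{eq:orth} to $B_b=S[1]$ shows that $\Mor(S,X_{<b})$ is connective. Applying it to $B_{b+1}=S$ shows that $\Mor(S,X_{>b+1})$ lies in negative degrees. So $\tau_{\geq0}\Mor(S,-)$ preserves the cofiber sequences $X_{<b}\to X\to X_{\geq b}$ and $Y\to X_{\geq b}\to X_{>b+1}$, where $Y$ is the subquotient at $b,b+1$. Therefore
\[
T_S^\downarrow X\in T_SX_{<b}*T_S^\downarrow Y*X_{>b+1}.
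\]
The object $Y$ is the cofiber of a matrix $S^{a_{b+1}}[-1]\to S^{a_b}[1]$, say of rank $\mu$. Thus $Y\simeq E^\mu\oplus S[1]^{a_b-\mu}\oplus S^{a_{b+1}-\mu}$, with $S[1]\to E\to S$ non-split. The semi-twist kills $S$ and $S[1]$. It sends $E$ to $S$, because $\Mor(S,E)\simeq\kk[1]\oplus\kk[-2]$. So $T_S^\downarrow Y\simeq S^\mu$. Since $Y$ is rigid and $\Ext^1(S,S[1])\ne0$, we have $\mu=\min(a_b,a_{b+1})$. We conclude by \eqref{eq:layers}.
\end{proof}

\begin{proposition}\label{prop:up}
Let $X\in\C_{\beta'}$ be rigid, with weight $a$ in position $b$, and put $y=\dim\Ext^1(S,X_{>b})$. Then $T_S^\uparrow X\in\C_\beta$ is rigid. Its weight is obtained by replacing $a$ with $(a,\max(a,y))$.
\end{proposition}

\begin{proof}
Rigidity is again Lemma~\ref{lem:semi}. Put $Y=X_{\geq b}$ and $F=\Mor(-,S)^*$. By \eqref{eq:orth}, $F(X_{<b})$ lies in positive degrees, so $\tau_{\le0}F(X)\simeq\tau_{\le0}F(Y)$. Choose a section of $F(X)\to\tau_{\le0}F(X)$, and divide both $F(X)$ and $F(Y)$ by it. This gives compatible projections onto a cofiber sequence $F(X_{<b})\to\tau_{>0}F(X)\to\tau_{>0}F(Y)$. Hence
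\[
T_S^\uparrow X\in T_S^{-1}X_{<b}*T_S^\uparrow Y.
\]
By \eqref{eq:orth} and duality, $\tau_{>0}F(Y)\simeq\kk^a[2]\oplus\kk^h[1]$ with $h=\dim\Ext^1(Y,S)$. Since $S$ is rigid,
\[
T_S^\uparrow Y\in S[1]^a*S^h*Y\subset S[1]^a*S^{a+h}*X_{>b}.
\]

It remains to compute $h$. The class $\xi$ of $S^a\to Y\to X_{>b}$ is a linear map $\Hom(S^a,S)\to\Ext^1(X_{>b},S)$, with cokernel $\Ext^1(Y,S)$. As $Y$ is rigid, Lemma~\ref{lem:mukai} shows that $\xi$ has an open orbit over $\overline\kk$, under a group that preserves rank. So its rank is $\min(a,y)$, and $a+h=\max(a,y)$.
\end{proof}

\section{Categorical Lusztig cycles and their duals}\label{sec:cycles}

This section assembles the local results into global sections. The thimbles and the objects $\bL_i$, $\bP_j$ are those of \cite{CC}, now defined for any $\Gamma$.

\subsection{Global sections}

The weave schober of $\w$ is built from the spherical functors $-\otimes Z_p$ as in \cite[Definition 3.3]{CC}. Its category of global sections $\HH_\w$ is the following iterated lax fiber product. An object $X$ consists of complexes $V_p=V_p(X)\in\D^{\mathrm{perf}}(\kk)$ and cofiber sequences
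\[
V_p\otimes Z_p\to X_p\to X_{p-1}\quad(p=m,\dots,1),\qquad X_m=0.
\]
So $X_p\in\D$ is the value just above the vertex $p$. Put $\ev X=X_0$ and $W_p(X)=\cof(V_p\to\Mor(Z_p,X_p))$. Adding one vertex at a time shows that
\begin{equation}\label{eq:mor}
\Mor(X,Y)\text{ has a finite filtration with pieces }\Mor\big(V_p(X)[1],W_p(Y)\big),\quad p\in[1,m].
\end{equation}

The thimble $\Delta_p$ has $V_p=\kk[-1]$ and $V_q=0$ for $q\ne p$. By \eqref{eq:mor}, $\Mor(\Delta_p,-)\simeq W_p$. Hence the $\Delta_p$ form an exceptional collection, and $\ev$ induces
\begin{equation}\label{eq:dir}
\Mor(\Delta_p,\Delta_q)\simeq\Mor(Z_p,Z_q)\qquad(p<q).
\end{equation}
If $q$ is maximal with $V_q(X)\neq0$, then the evaluation $V_q(X)[1]\otimes\Delta_q\to X$ is an equivalence on $V_q$. So $X$ is an iterated extension of the objects $V_p(X)[1]\otimes\Delta_p$, and the collection is full. Let $\HH_{\geq0}$ be the extension closure of the $\Delta_p[n]$ with $n\geq0$.

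Define $\bL_i$ by $V_p=0$ for $p>i$, by $V_i=\kk[-1]$, and by $V_p=\tau_{\geq0}\Mor(Z_p,X_p)$ with the evaluation map for $p<i$.

\begin{proof}[Proof of Theorem~\ref{thm:A}.(3) and (4)]
The value of $\bL_i$ just below $i$ is the rigid layer $Z_i$. Further down we have $X_{p-1}=T_{Z_p}^\downarrow X_p$. So Part (3) follows from Part (2).

\emph{Simple-mindedness.} The complexes $V_p(\bL_i)[1]$ and $W_p(\bL_i)$ are $\kk$ for $p=i$ and zero for $p>i$. For $p<i$ they lie in degrees $\geq1$ and $\le-1$ respectively. By \eqref{eq:mor}, $\tau_{\geq0}\Mor(\bL_i,\bL_j)\simeq\delta_{ij}\kk$. Moreover,
\begin{equation}\label{eq:tri}
\fib(\Delta_i\to\bL_i)\text{ is an iterated extension of objects }\Delta_p[n]\text{ with }p<i,\ n\geq0.
\end{equation}
So the $\bL_i$ generate $\HH_\w$ and are simple-minded, and their non-negative shifts generate $\HH_{\geq0}$ under extensions. They are therefore the simple objects in the heart of a bounded $t$-structure with aisle $\HH_{\geq0}$, see \cite{KY}. It suffices to follow this aisle through the elementary weave moves, listed in \cite[Sections 2.1 and 3.2]{CC}.

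\emph{Moves that keep the order of the trivalent vertices.} These do not change the $Z_p$. This follows from the braid relations, from $T_d^{-1}S_c\simeq S_c$ for $n_{cd}=0$, and, for the push-through move, from $T_c^{-1}T_d^{-1}S_c\simeq S_d$.

\emph{The other moves.} Up to inversion there are two, involving consecutive vertices $p$ and $p+1$.
\begin{itemize}
\item[(H)] The vertices act on disjoint letters, with $p$ to the left of $p+1$, and their heights are exchanged. Here $\Ext^{\le0}(Z_p,Z_{p+1})=0$, by \eqref{eq:orth} on the slice between them.
\item[(M)] The backward mutation replaces $s_c(s_cs_c)\to s_c$ by $(s_cs_c)s_c\to s_c$. Here $Z_p=Z_{p+1}$.
\end{itemize}
In both cases \eqref{eq:layers} shows that $(Z_p,Z_{p+1})$ becomes $(Z_{p+1},T_{Z_{p+1}}^{-1}Z_p)$. Put $K=\Mor(Z_p,Z_{p+1})^*$ and $\Delta'=\fib(\Delta_p\to K\otimes\Delta_{p+1})$. Replacing $(\Delta_p,\Delta_{p+1})$ by $(\Delta_{p+1},\Delta')$ gives a full exceptional collection whose evaluations are the new spherical objects.

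The new collection still satisfies \eqref{eq:dir}. For the pair $(\Delta_{p+1},\Delta')$ this is the duality $\Mor(Z_{p+1},Z_p)\simeq K[-2]$, and for the other pairs it follows by taking cones. So $\HH_\w$ and $\HH_{\w'}$ are both the category of perfect modules over the directed category on the new objects, as in \cite[Section 5]{Sei}. The new collection corresponds to the thimbles of $\w'$.

In case (H), $K$ lies in degrees $\geq1$. Thus $\Delta'$ lies in the old aisle and $\Delta_p$ in the new one, and the aisles agree.

In case (M), $K\simeq\kk\oplus\kk[2]$ and $L:=\bL_{p+1}\simeq\cof(\Delta_p\to\Delta_{p+1})$. By \eqref{eq:mor}, $\Mor(L,L)\simeq\kk\oplus\kk[-3]$. There are cofiber sequences
\[
\Delta_{p+1}[1]\to\Delta'\to L[-1],\qquad L[-1]\to\Delta_p\to\Delta_{p+1}.
\]
They show that the new aisle is the extension closure of $\HH_{\geq0}$ and $L[-1]$. This is the backward tilt at the rigid simple object $L$.
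\end{proof}

In finite type, any two weaves from $\beta$ to a fixed word for its Demazure product are related by these moves \cite[Lemma 4.4]{CGGLSS}. There $\HH_\w$ depends only on $\beta$.

\subsection{The dual cycles}

Set $\bP_j^{(j)}=\Delta_j$, then $\bP_j^{(p)}=T^\uparrow_{\Delta_p}\bP_j^{(p-1)}$ for $p>j$, and finally $\bP_j=\bP_j^{(m)}$. The next lemma is a case of the results of \cite[Appendix A]{CC}.

\begin{lemma}\label{lem:koszul}
The $\bP_j$ form a silting collection, and $\Mor(\bP_j,\bL_i)\simeq\delta_{ij}\kk$.
\end{lemma}

\begin{proof}
By construction $V_p(\bP_j^{(q)})[1]$ is connective, equals $\kk$ for $p=j$, and vanishes unless $j\le p\le q$. By induction on $q$, the complex $\Mor(\bP_j^{(q)},\Delta_p)$ is connective for $p\le q$. So the collection is silting. For $i\le j$ the formula follows from \eqref{eq:mor}.

Let $i>j$ and $Q=\bP_j^{(i-1)}$. Since $W_p(\bL_i)=0$ for $p>i$,
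\[
\Mor(\bP_j,\bL_i)\simeq\Mor(\bP_j^{(i)},\bL_i)\simeq\cof\big(\tau_{<0}\Mor(Q,\Delta_i)\to\Mor(Q,\bL_i)\big).
\]
By \eqref{eq:mor}, $\Mor(Q,\bL_i)$ lies in negative degrees. By \eqref{eq:tri}, $\Mor(Q,\Delta_i)\to\Mor(Q,\bL_i)$ has connective fiber. So the displayed cofiber vanishes.
\end{proof}

The Ringel-type dual of $\bP_j$ is the upward section with values $R_p=\cof((\bP_j)_p\to(\bP_j)_0)$. In particular $R_m=\ev\bP_j$. The map $X_p\to X_0$ is an equivalence for $X=\Delta_q$ with $q>p$, and $X_p=0$ for $X=\Delta_q$ with $q\le p$. Hence $R_p=0$ for $p<j$, and $R_p\simeq\ev\bP_j^{(p)}$ for $p\geq j$. By \eqref{eq:dir},
\begin{equation}\label{eq:R}
R_j=Z_j,\qquad R_p\simeq T^\uparrow_{Z_p}R_{p-1}\quad(p>j).
\end{equation}
These are the values considered in \cite[Section 9.3]{CC}.

To compute the pairing, take a weave cycle that obeys the tropical rules at non-trivalent vertices. On each slice put $\alpha_l=[B_l]$ and $x=\sum_la_l\alpha_l\in K_0(\D)$. This class changes only at trivalent vertices. Let $x_p$ and $x_{p-1}$ be its values above and below $p$, and define integers $u_p,v_p$ by
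\[
x_p-x_{p-1}=u_p[Z_p],\qquad u_p+v_p=(x_p,[Z_p]).
\]
They exist by \eqref{eq:layers}.

\begin{lemma}\label{lem:pair}
Let $\gamma,\gamma'$ be two such cycles. If $\gamma$ vanishes on the top slice and $\gamma'$ on the bottom slice, then $\langle\gamma,\gamma'\rangle=\sum_pv_pu'_p$.
\end{lemma}

\begin{proof}
On each slice consider the boundary form of \cite[Section 4.6]{CGGLSS},
\[
\Omega=\tfrac12\sum_{j<l}(a_ja'_l-a_la'_j)(\alpha_j,\alpha_l).
\]
It does not change at a tetravalent vertex. At a hexavalent vertex, the three roots involved have $(\alpha_1,\alpha_2)=(\alpha_2,\alpha_3)=1$ and $(\alpha_1,\alpha_3)=-1$. So they contribute $\frac12D$ to $\Omega$. Their weighted sum is preserved, whence $\Omega_{\rm above}-\Omega_{\rm below}=\sharp_v$.

At a trivalent vertex $p$, split the lower slice at the southern edge. Let $\lambda$ and $\kappa$ be the pairings with $[Z_p]$ of the classes of its left and right parts, and put $d=a_{\mathsf{ne}}-a_{\mathsf{nw}}$. By \eqref{eq:layers},
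\[
u=d-a_{\mathsf s}-\lambda,\qquad v=d+a_{\mathsf s}+\kappa,
\]
and
\begin{align*}
2(\Omega_{\rm above}-\Omega_{\rm below})={}&(d-a_{\mathsf s})\kappa'-(d'-a'_{\mathsf s})\kappa-\lambda(d'+a'_{\mathsf s})+\lambda'(d+a_{\mathsf s})\\
&-\lambda\kappa'+\lambda'\kappa-2(a_{\mathsf{nw}}a'_{\mathsf{ne}}-a_{\mathsf{ne}}a'_{\mathsf{nw}}).
\end{align*}
Since $\sharp_p=a_{\mathsf s}d'-da'_{\mathsf s}-(a_{\mathsf{nw}}a'_{\mathsf{ne}}-a_{\mathsf{ne}}a'_{\mathsf{nw}})$, the right side equals $uv'-u'v+2\sharp_p$.

The form $\Omega$ vanishes at the top and the bottom. Summing over all vertices gives $2\langle\gamma,\gamma'\rangle=\sum_p(u'_pv_p-u_pv'_p)$. Finally, $u_pv'_p+u'_pv_p=(x_p,x'_p)-(x_{p-1},x'_{p-1})$, and these terms sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Rigidity and Part (1) follow from \eqref{eq:R} and Propositions~\ref{prop:braid} and~\ref{prop:up}.

Write $\chi$ for the Euler characteristic. The classes $x_p$ of $\gamma_i$ and $\rho_j$ are $[(\bL_i)_p]$ and $[R_p]$. Hence $v_p(\gamma_i)=\chi(W_p(\bL_i))$ and $u_p(\rho_j)=\chi(V_p(\bP_j)[1])$. Lemma~\ref{lem:pair}, \eqref{eq:mor} and Lemma~\ref{lem:koszul} now give
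\[
\langle\gamma_i,\rho_j\rangle=\chi\Mor(\bP_j,\bL_i)=\delta_{ij}.
\]
For Part (3), note that $\gamma_p$ vanishes above $p$ and that $\sharp_p(\gamma_p,\rho_j)=\rho_j(\mathsf{ne})-\rho_j(\mathsf s)$. Then use $\langle\gamma_p,\rho_j\rangle=0$.
\end{proof}

\begin{example}\label{ex:max}
In type $A_1$, take the weave $s(ss)s\to(ss)s\to ss\to s$, where parentheses mark the contracted letters. Reading upwards, $\rho_1$ has weights $(0)$, $(0,1)$ and $(0,1,1)$. At the top vertex $Z_3=S[1]$, $\rho_1(\mathsf s)=1$ and $y=\dim\Ext^1(S[1],S)=1$. The top weight is thus $(0,1,1,1)$. The rule $\rho_1(\mathsf s)+y$ would give $(0,1,2,1)$, and then $\langle\gamma_3,\rho_1\rangle=1$.
\end{example}

\subsection{The non-simply-laced types}

Let $\sigma$ be an automorphism of $\Gamma$ with no edge inside an orbit. Every finite Dynkin type arises by folding such a pair. Orient $\Gamma$ invariantly, so that $\sigma$ acts on $\D$.

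As in \cite[Section 6]{CGGLSS}, a weave of the folded type unfolds to a weave for $\Gamma$. Folded weights are the weights constant on orbits, and the folded tropical rules are restrictions of the unfolded ones. A trivalent vertex $p$ unfolds to a set $\tilde p$ of trivalent vertices, which we place at consecutive heights. Put $\bL_p=\bigoplus_{q\in\tilde p}\bL_q$ and $\bP_p=\bigoplus_{q\in\tilde p}\bP_q$.

\begin{corollary}\label{cor:fold}
On the slices of the folded weave, $\bL_p$ and the Ringel-type dual of $\bP_p$ have rigid values with folded weights. These weights form the folded Lusztig cycle $\gamma_p$ and a cycle $\rho_p$. In the unfolded weave, $\langle\gamma_p,\rho_{p'}\rangle=|\tilde p|\,\delta_{pp'}$. A folded mutation tilts the collection at the summands of one $\bL_p$.
\end{corollary}

\begin{proof}
The $Z_q$ with $q\in\tilde p$ are mutually orthogonal and permuted by $\sigma$. So both sections start at the rigid invariant object $\bigoplus_qZ_q$. The semi-twists along the objects of one orbit are additive and commute, so all later values are invariant. They are rigid, with the stated propagation, by Section~\ref{sec:prop}. Their weights are constant on orbits because filtrations are canonical.

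The pairing is given by Theorem~\ref{thm:C}. Up to weave equivalences, a folded mutation unfolds to one mutation for each element of an orbit, so Theorem~\ref{thm:A}.(4) applies.
\end{proof}

\section{Existence of rigid filtered objects}\label{sec:exist}

This section proves Theorem~\ref{thm:B} by giving $\C_\beta$ a cluster structure with quiver $Q_\beta$. For reduced words that structure is due to \cite{BIRS,GLS11}. From now on $\kk$ is algebraically closed.

\subsection{A cluster-tilting object in $\C_\beta$}

Let $\Pi_c$ be the projective with $\Mor(\Pi_c,S_d)\simeq\delta_{cd}\kk$. Then $T_c^{-1}\Pi_c=\fib(\Pi_c\to S_c)$, and $T_d^{-1}\Pi_c=\Pi_c$ for $d\ne c$. Define
\[
M_j=\cof(\Theta_j\Pi_{c_j}\to\Pi_{c_j}),\qquad M=\bigoplus_jM_j,
\]
and set $M_{j^+}=0$ if $j^+$ does not exist. There are cofiber sequences $B_j\to M_j\to M_{j^+}$. So $M_j\in\C_\beta$ has weight $e_j+e_{j^+}+e_{j^{++}}+\cdots$, and these weights form a basis of $\Z^r$.

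For $X\in\C_\beta$ and $c=c_j$, consider the fiber sequence
\begin{equation}\label{eq:M}
\Mor(M_j,X)\to\Mor(\Pi_c,X)\to\Mor(\Theta_j\Pi_c,X).
\end{equation}
The middle term is connective. The connective part of the last term is $\Mor(\Theta_j\Pi_c,X_{<j})$, because $X_{<j}\in\Theta_j\D_{\geq0}$ and $X_{\geq j}\in\Theta_j\D_{<0}$. Consequently
\begin{equation}\label{eq:proj}
\Hom(M_j,X)\simeq\Hom(\Pi_c,X)\quad\text{and}\quad\Ext^1(M_j,X)=0\qquad\text{if }X_{<j}=0.
\end{equation}
If $j^-$ does not exist, then $\Theta_j\Pi_c=\Theta_1\Pi_c$, and these formulas hold for all $X\in\C_\beta$. We call such $M_j$ \emph{frozen}.

\begin{proposition}\label{prop:frob}
\begin{enumerate}
\item[(1)] The object $M$ is rigid, and the $M_j$ are indecomposable.
\item[(2)] Every $X\in\C_\beta$ of weight $\ba$ fits in a cofiber sequence $X\to\bigoplus_jM_j^{a_j}\to\bigoplus_jM_{j^+}^{a_j}$.
\item[(3)] $\C_\beta$ is a Frobenius extriangulated category whose indecomposable projectives are the frozen $M_j$. Its stable category $\underline\C_\beta$ is a Hom-finite $2$-Calabi--Yau triangulated category, with cluster-tilting object $M$.
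\end{enumerate}
\end{proposition}

\begin{proof}
(1) Rigidity follows from \eqref{eq:proj} and the symmetry of $\Ext^1$. Since $S_d\in\Theta_j\D_{\le0}$, the group $\Hom(M_j,S_d)$ embeds in $\Hom(\Pi_c,S_d)$. So $H_0(M_j)$ has at most one simple module in its top. By \eqref{eq:proj}, every non-zero summand of $M_j$ has $H_0\neq0$. Hence $M_j$ is indecomposable.

(2) Use descending induction on the first $j$ with $a_j\ne0$. As $\Ext^1(X_{>j},M_j)=0$, the map $B_j^{a_j}\to M_j^{a_j}$ extends to $X$. Combine this extension with the map already constructed for $X_{>j}$. The cofiber is an extension of $\bigoplus_{l>j}M_{l^+}^{a_l}$ by $M_{j^+}^{a_j}$, and it splits by (1).

(3) The frozen objects are projective by \eqref{eq:proj}. Each $X\in\C_\beta$ receives a map from a sum of them that is surjective on $H_0$. Its fiber lies in $\D_{\geq0}\cap\Theta_1\D_{<0}$, so there are enough projectives.

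Linear duality exchanges $T_c$ with $T_c^{-1}$ and $\D_{\geq0}$ with $\D_{\le0}$. Followed by $T_{c_1}^{-1}\cdots T_{c_r}^{-1}[-1]$, it identifies $\C_\beta^{\rm op}$ with the category of the reversed word for $\Pi^{\rm op}$. So there are enough injectives. They coincide with the projectives by the symmetry of $\Ext^1$.

The stable category is triangulated by \cite[Section 7]{NP}. It has the same groups $\Ext^1$, so it is $2$-Calabi--Yau. If $\Ext^1(M,X)=0$, the sequence in (2) splits and $X\in\add M$.
\end{proof}

We use the following standard facts about a basic cluster-tilting object $N=\bar N\oplus N_x$, with $N_x$ indecomposable, in such a triangulated category.
\begin{itemize}
\item[(F1)] \cite{IY} There is a unique other complement $N_x^*$ of $\bar N$. There are triangles $N_x^*\to E\xrightarrow{g}N_x$ and $N_x\to E'\to N_x^*$ whose maps are minimal $\add\bar N$-approximations. Suppose that the quiver of $\End N$ has no loop at $x$. Then $\dim\Ext^1(N_x,N_x^*)=1$, every radical endomorphism of $N_x^*$ factors through $\add\bar N$, and $g$ is a sink map in $\add N$. The summands of $E$ and $E'$ count the arrows into and out of $x$.
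\item[(F2)] \cite[Theorem II.1.6]{BIRS} If the quivers of $N$ and $\bar N\oplus N_x^*$ have no loops or $2$-cycles, they are related by mutation at $x$.
\item[(F3)] \cite[Sections 2 and 3]{DK} The index of the cone of $f\colon N^1\to N^0$, with $N^0,N^1\in\add N$, is $[N^0]-[N^1]$. A rigid object is the cone of such an $f$ for which $N^0,N^1$ have no common summand and $\End(N^0)f+f\End(N^1)=\Hom(N^1,N^0)$. Under mutation of $N$, the indices of rigid objects transform by a piecewise linear bijection of the lattices.
\item[(F4)] \cite{KR} The quotient of the category by $\add\Sigma N$ is equivalent to $\operatorname{mod}\End N$.
\end{itemize}

\subsection{Loops and $2$-cycles}

A \emph{trace} on $N$ is a linear form $t$ on $\End N$ with $t(uv)=t(vu)$. It extends to the endomorphisms of all objects of $\add N$, with the same cyclic property. Say that $N$ satisfies (Tr) if every trace vanishes on the radical. This condition is modeled on the rigid potentials of \cite{DWZ}. The argument excluding $2$-cycles adapts one in \cite{GLS06}.

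\begin{lemma}\label{lem:trace}
If a basic cluster-tilting object $N$ satisfies {\rm(Tr)}, then its quiver has no loops or $2$-cycles, and all its mutations satisfy {\rm(Tr)}.
\end{lemma}

\begin{proof}
Let $J$ be the radical of $\End N$. A loop at $x$ would give a commutative quotient of $\End N$ with non-zero radical, by killing $J^2$ and the other vertices. This contradicts (Tr).

Fix $x$, and let $\phi$ be the radical map $E'\to N_x^*\to E$. Then $g\phi=0$. Since $\Ext^1(N_x,N_x)=0$,
\begin{equation}\label{eq:syz}
\text{every }h\colon N_x\to E\text{ with }gh=0\text{ equals }\phi z\text{ for some }z\colon N_x\to E'.
\end{equation}
Such an $h$ lies in $J^2$, because $N_x$ is not a summand of $E'$. If only $gh\in J^3$, then $gh=gh'$ with $h'\in J^2$, so again $h\in J^2$. Thus the paths of length two from $x$ to itself are linearly independent modulo $J^3$. For a $2$-cycle with arrows $u,v$, the sum of the coefficients of $uv$ and $vu$ would be a trace on $\End N/J^3$ that is non-zero on $J$. So there are no $2$-cycles.

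Now let $t$ be a trace on $\bar N\oplus N_x^*$. We extend its restriction to $\bar N$ to a trace on $N$, by
\[
t(\mathrm{id}_{N_x})=0,\qquad t(gh)=t(hg)\quad\text{for }h\colon N_x\to E.
\]
This is well defined. Indeed, if $gh=0$, then \eqref{eq:syz} gives $t(hg)=t(\phi zg)=t(zg\phi)=0$.

For $u\colon N_x\to Y$ and $v=gv'\colon Y\to N_x$ with $Y\in\add\bar N$, we get $t(vu)=t(v'ug)=t(ugv')=t(uv)$. For radical endomorphisms $u=gh$ and $v$ of $N_x$, we then get $t(uv)=t(hvg)=t(vu)$. So the extension is a trace.

By (Tr), $t$ vanishes on the radical of $\End\bar N$. Radical endomorphisms of $N_x^*$ factor through $\add\bar N$, so by cyclicity $t$ vanishes on them too.
\end{proof}

\begin{proposition}\label{prop:quiver}
The object $M\in\underline\C_\beta$ satisfies {\rm(Tr)}, and its quiver is $Q_\beta$. Hence every quiver mutation equivalent to $Q_\beta$ is the quiver of an iterated mutation of $M$.
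\end{proposition}

\begin{proof}
It suffices to check (Tr) in $\C_\beta$. The radical of the local algebra $\End M_j$ is the kernel of the restriction to $\End B_j=\kk$. So a radical endomorphism factors as $M_j\to M_{j^+}\to M_j$. It has the same trace as the opposite composite, a radical endomorphism of $M_{j^+}$. Descending induction gives (Tr).

To find the quiver we use the truncated Euler form $\{X,Y\}=\chi(\tau_{\geq0}\Mor(X,Y))$, as in \cite{CCJ}. Fix a non-frozen $l$ and lift the triangles of (F1) at $M_l$ to cofiber sequences in $\C_\beta$. Their middle terms $E,E'$ lie in $\add M$. The long exact sequences give
\begin{equation}\label{eq:exch}
\{M_j,E'\}-\{M_j,E\}=\dim\Ext^1(M_j,M_l^*)=\delta_{jl}\qquad\text{for all }j.
\end{equation}

Let $w_j$ be the action of $\Theta_j$ on $K_0(\D)$, and let $\varpi_c$ be the coefficient of $[S_c]$. For $X\in\add M$ we have $\Ext^1(M_j,X)=0$. So \eqref{eq:M} gives $\{M_j,X\}=\varphi_j(\wt X)$, where
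\[
\varphi_j(\ba)=\varpi_{c_j}\Big(\sum_ta_t\alpha_t\Big)-\varpi_{c_j}\Big(w_j^{-1}\sum_{t<j}a_t\alpha_t\Big).
\]
Put $\varphi_{j^+}=0$ if $j^+$ does not exist. A reflection changes only the coefficient of its own simple root, so
\[
(\varphi_j-\varphi_{j^+})(\ba)=a_j+\sum_{t<j}a_t(\alpha_t,\alpha_j).
\]
Thus the $\varphi_j$ are linearly independent, and \eqref{eq:exch} determines $\wt E'-\wt E$. With $c=c_l$, we claim that this difference is
\[
\mathbf b=-e_{l^-}-e_l+\sum_{l^-<t<l}n_{cc_t}e_t.
\]
Indeed, $w_t[S_c]=w_{t+1}[S_c]+n_{cc_t}\alpha_t$ for $l^-<t<l$, and $w_l[S_c]=-\alpha_l$. So $\sum_{t<j}b_t\alpha_t$ equals $-w_j[S_c]$ for $l^-<j\le l$, and vanishes for all other $j\in[1,r+1]$. This gives $\varphi_j(\mathbf b)=\delta_{jl}$, as claimed.

Substitute $e_t=\wt M_t-\wt M_{t^+}$ in $\mathbf b$, so that the sum telescopes for each letter. Among the non-frozen $t$, the coefficient of $\wt M_t$ is
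\begin{itemize}
\item $1$ for $t=l^+$, and $-1$ for $t=l^-$;
\item $n_{cc_t}$ if $t^-<l^-<t<l$, and $-n_{cc_t}$ if $l^-<t^-<l<t$;
\item zero otherwise.
\end{itemize}
There are no $2$-cycles by Lemma~\ref{lem:trace}, so $E$ and $E'$ share no non-frozen summand. Hence the quiver is $Q_\beta$. The last assertion follows from Lemma~\ref{lem:trace} and (F2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\textbf{(c)$\Rightarrow$(b).} By Proposition~\ref{prop:quiver}, some cluster-tilting object $N$ has a disjoint union of Dynkin quivers as its quiver. Then $\End N$ is representation-finite by Gabriel's theorem. By (F4), $\underline\C_\beta$ has finitely many indecomposables, and so does $\C_\beta$.

\medskip\noindent
\textbf{(b)$\Rightarrow$(a).} We induct on $r$. The category of $s_{c_2}\cdots s_{c_r}$ is contained in $\C_\beta$, so it contains a rigid $X''$ of weight $(a_2,\dots,a_r)$. Put $X'=B_1^{a_1}$.

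By (b), there are finitely many objects of weight $\ba$. Since filtrations are functorial, equivalent extensions of $X''$ by $X'$ have conjugate classes. So $\Aut(X')\times\Aut(X'')$ has finitely many orbits on $\Ext^1(X'',X')$, and some class $\xi$ has a dense orbit. Its stabilizer is the unit group of the algebra $\ker d_\xi$. The orbit therefore has dimension $\operatorname{rk}d_\xi$, and $d_\xi$ is surjective. By Lemma~\ref{lem:mukai}, the extension is rigid.

\medskip\noindent
\textbf{(a)$\Rightarrow$(c).} The lattice of indices for $M$ is $\Z^r/F$, where $F$ is spanned by the frozen weights. By Proposition~\ref{prop:frob}.(2), the index of $\Sigma X$ is the class of $-\wt X$. The frozen weights sum to $(1,\dots,1)$, so $\Z_{\geq0}^r$ surjects onto $\Z^r/F$. By (a), every element of the lattice is thus the index of a rigid object. By (F3), the same holds for every iterated mutation $N$ of $M$.

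Suppose that (c) fails. By \cite[Theorem 1.8]{FZ}, some quiver mutation equivalent to $Q_\beta$ has at least two arrows $x\to x'$. By Proposition~\ref{prop:quiver}, it is the quiver of such an $N$. A rigid object of index $[N_{x'}]-[N_x]$ gives, by (F3), a map $f\colon N_x\to N_{x'}$ with
\[
\End(N_{x'})f+f\End(N_x)=\Hom(N_x,N_{x'}).
\]
Modulo the square of the radical, the left side has dimension at most one and the right side has dimension at least two. This contradiction proves (c).\qed

\end{document}
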